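\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vF}{{\bf F}}
\newcommand{\ve}{{\bf e}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\opP}{\mathcal{P}}
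\newcommand{\ts}{{\rm s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}
\renewcommand{\rho}{\varrho}
\newcommand{\name}[1]{\textsc{#1}}

\begin{document}

\title{Wild Solutions of the Compressible Euler Equations Which Satisfy the Local Maximal Dissipation Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Riemann problem for the two-dimensional isentropic Euler equations with pressure $p(\rho)=\rho^\gamma$. For $\gamma=2$, Markfelder found a shock whose energy dissipation measure is strictly dominated by that of a convex integration solution. The local maximal dissipation criterion therefore rejects this shock.

We prove that the dominating solutions can themselves be maximal. For every $1<\gamma<3$ and every sufficiently strong head-on collision of two constant states, there are infinitely many bounded global solutions which strictly dominate the self-similar solution and satisfy the criterion.

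We also decide, for all $\gamma\geq1$ and all Riemann data without vacuum, whether the self-similar solution satisfies the criterion. It follows that for $\gamma\neq3$ the criterion selects exactly one solution only if the admissible solution was unique to begin with.
\end{abstract}

\noindent\textbf{Keywords:} Compressible Euler Equations, Riemann Problem, Local Maximal Dissipation, Convex Integration, Non-Uniqueness

\medskip
\noindent\textbf{MSC (2020) codes:} 35Q31 (primary), 35A02, 35L67, 76N10 (secondary)

\tableofcontents

\section{Introduction}

\subsection{The Riemann Problem and Local Maximal Dissipation}

We consider the \emph{isentropic Euler system}
\begin{equation}\label{eq:euler}
\partial_t\rho+\Div\vm=0,\qquad \partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\rho}\Big)+\nabla p(\rho)={\bf 0}
\end{equation}
for $t>0$ and $(x,y)\in\R^2$, where $p(\rho)=\rho^\gamma$ with $\gamma\geq1$. The velocity is $\vu=\vm/\rho=(u,v)$ and the sound speed is $c=\sqrt{p'(\rho)}$. We prescribe \emph{Riemann data}
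\begin{equation}\label{eq:data}
(\rho_0,\vu_0)=(\rho_\pm,(u_\pm,v_\pm))\quad\text{for }\pm y>0,
\end{equation}
with constants $\rho_\pm>0$ and $u_\pm,v_\pm\in\R$.

The one-dimensional theory provides the \emph{self-similar solution} $(\rho_\ts,\vm_\ts)$, a function of $y/t$. It has at most two acoustic waves, each a shock or a rarefaction. If $u_-\neq u_+$, there is a contact discontinuity between them. Throughout the paper we assume that the self-similar solution has no vacuum. This is automatic for $\gamma=1$, and it means $v_+-v_-<\frac{2}{\gamma-1}(c_-+c_+)$ for $\gamma>1$.

\subsubsection{Admissible and Maximal Solutions}

Let $P(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$ and $P(\rho)=\rho\log\rho$ if $\gamma=1$. The energy and its flux are
$$
E=\half\rho|\vu|^2+P(\rho),\qquad \vF=(E+p(\rho))\vu .
$$

\begin{defn}
An \emph{admissible solution} is a pair $(\rho,\vm)$ with $\rho>0$ a.e.\ and $\rho,\vu\in L^\infty((0,\infty)\times\R^2)$ which satisfies \eqref{eq:euler} and $\partial_tE+\Div\vF\leq0$ weakly on $[0,\infty)\times\R^2$, with the initial terms given by \eqref{eq:data}. Its \emph{dissipation measure} is the non-negative Radon measure
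$$
\mu=-(\partial_tE+\Div\vF)\qquad\text{on }(0,\infty)\times\R^2 .
$$
\end{defn}

The bound on the velocity ensures that all fluxes are bounded. Every solution constructed below has $\inf\rho>0$, and our results remain true if this is added to the definition.

\begin{defn}[{See \cite[Defn.~1.7]{Mar}}]
An admissible solution with dissipation measure $\mu$ satisfies the \emph{local maximal dissipation criterion} if no admissible solution with the same data has a dissipation measure $\mu'$ with $\mu'\geq\mu$ and $\mu'\neq\mu$. For brevity we call such a solution \emph{maximal}.
\end{defn}

Both notions are Galilean invariant. The dissipation measure of the self-similar solution is
\begin{equation}\label{eq:mus}
\mu_\ts=\sum_i d_i\,\delta(y-\sigma_it),\qquad d_i>0,
\end{equation}
where the $\sigma_i$ are the speeds of its shocks.

\subsubsection{Earlier Results}

If the self-similar solution consists of rarefactions only, it is the only admissible solution, see \name{Chen}-\name{Chen}~\cite{CheChe} and \name{Feireisl}-\name{Kreml}~\cite{FeiKre}. In the presence of a shock, the convex integration method of \name{De~Lellis}-\name{Sz\'ekelyhidi}~\cite{DelSze} produces infinitely many further admissible solutions, usually called \emph{wild}, see e.g.\ \cite{ChiDelKre,ChiKre,KliMar}. Non-uniqueness for a single contact discontinuity is due to \name{Krupa}-\name{Sz\'ekelyhidi}~\cite{KruSze} for a special pressure law, and to \name{Horimoto}~\cite{Hor} in general.

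\name{Dafermos}~\cite{Daf73} suggested selecting the solution whose \emph{total} energy decreases fastest. \name{Chiodaroli}-\name{Kreml}~\cite{ChiKre} showed that this global criterion rejects certain two-shock solutions if $1\leq\gamma<3$. An analogue for the full Euler system is proved in \cite{CFKM}. It is harder to beat a solution in the local sense, because the competitor has to dissipate at least as much on every subset of space-time. This was achieved in the following theorem.

\begin{thm}[{\name{Markfelder}~\cite[Thm.~1.10]{Mar}}]\label{thm:mar}
For $\gamma=2$ there are Riemann data whose self-similar solution is not maximal.
\end{thm}

The example in \cite{Mar} is one explicit shock. A single contact discontinuity has $\mu_\ts=0$, so it is beaten by the strictly dissipative solutions discussed in \cite{Hor} and by \name{Gimperlein}~\cite{Gim}.

These results do not say which solutions, if any, the criterion accepts. For the global criterion, \name{Feireisl}~\cite{Fei} showed that the wild solutions he constructed are in turn beaten by other solutions, see also \cite{CFKM}. One could thus hope that maximal dissipation at least removes wild solutions. Maximal dissipation measures are known to exist among measure-valued solutions of the full Euler system \cite{BreFei}. Bounded weak solutions, however, lack the compactness available in that class.

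\subsubsection{Main Results}

Our main theorem says that the self-similar solution can be beaten by wild solutions which cannot be beaten any further.

\begin{thm}\label{thm:main}
Let $1<\gamma<3$ and $\rho_\pm>0$. There is $V_0>0$ such that the following holds whenever $u_-=u_+$ and $v_--v_+\geq V_0$. Problem \eqref{eq:euler}, \eqref{eq:data} has infinitely many maximal solutions which share the same density and the same dissipation measure $\mu$, and
$$
\mu\geq(1+\kappa)\mu_\ts\neq0\qquad\text{for some }\kappa>0.
$$
\end{thm}

Here maximality refers to all admissible solutions on $(0,\infty)\times\R^2$. No symmetry, periodicity or common $L^\infty$ bound is imposed on the competitors.

The second theorem gives the exact range in which the conclusion of Thm.~\ref{thm:mar} holds.

\begin{thm}\label{thm:class}
Let $\gamma\geq1$. The self-similar solution is maximal if and only if $u_-=u_+$ and, in addition, it contains no shock or $\gamma=3$. In all other cases there are $\kappa>0$ and infinitely many admissible solutions with $\mu\geq(1+\kappa)\mu_\ts$ and $\mu\neq0$.
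\end{thm}

\begin{cor}\label{cor:never}
If the self-similar solution is not maximal, then the set of maximal solutions is empty or uncountable. For $\gamma\neq3$, there is exactly one maximal solution if and only if there is exactly one admissible solution.
\end{cor}

\begin{rem}
For the data of Thm.~\ref{thm:main} the set of maximal solutions is uncountable. We do not determine which alternative holds for the other data covered by Cor.~\ref{cor:never}. For $\gamma=3$, we do not decide whether a maximal self-similar solution with shocks is the only maximal solution.
\end{rem}

\subsection{The Approach of This Paper}

We use the convex integration theorem of \cite{Mar}, in which the energy flux is an unknown. The incompressible counterpart of this idea is due to \name{Gebhard}-\name{Kolumb\'an}~\cite{GebKol}. The free flux allows us to move the dissipation onto the shock planes. The amount of dissipation available is governed by the function
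\begin{equation}\label{eq:h}
h(\rho):=P(\rho)-\half p(\rho),\qquad h''(\rho)=\half\gamma(3-\gamma)\rho^{\gamma-2},
\end{equation}
which explains the role of $\gamma=3$.

Thm.~\ref{thm:main} requires a sharp upper bound on the dissipation of an \emph{arbitrary} admissible solution. We construct an explicit planar subsolution which is optimal for an integral of the energy against a weight $w(t)$. Time-weighted energies were used for selection by \name{Breit}-\name{Feireisl}-\name{Hofmanov\'a}~\cite{BFH}, and our proof of optimality is close in spirit to \name{Brenier}'s duality \cite{Bre}. Our weight alternates between the decay rates $t^{-1/2}$ and $t^{-5}$. The slow phases make it non-integrable, so that any additional dissipation has infinite weight. The fast phases remove the boundary terms at large times.

The optimal subsolution has a Reynolds stress of rank one, so convex integration cannot be applied to it directly. We make the stress positive definite by a perturbation which decays in $t$ and in $x$, and whose total weighted cost is finite.

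\subsection{Outline of This Paper}

Sect.~\ref{sec:ci} turns subsolutions into solutions with a prescribed dissipation measure. In Sect.~\ref{sec:beat} we construct the competitors for Thm.~\ref{thm:class}. Sect.~\ref{sec:upper} contains the estimates for arbitrary solutions and completes the proofs of Thm.~\ref{thm:class} and Cor.~\ref{cor:never}. Thm.~\ref{thm:main} is proved in Sect.~\ref{sec:max}.

\section{Convex Integration with Prescribed Dissipation}\label{sec:ci}

\subsection{Relaxed Flows}

Let $\vm_\pm$ and $\mS_\pm=\vm_\pm\otimes\vm_\pm/\rho_\pm+p(\rho_\pm)\id$ be the momenta and momentum fluxes of the initial states. We write $F_\pm$ for the $y$-components of their energy fluxes, and $E_0$ for the initial energy.

\begin{defn}
A \emph{relaxed flow} is a bounded triple $(\rho,\vm,\mS)$ on $(0,\infty)\times\R^2$, with $\inf\rho>0$ and $\mS$ a symmetric matrix, which solves
\begin{equation}\label{eq:lin}
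\partial_t\rho+\Div\vm=0,\qquad\partial_t\vm+\Div\mS={\bf0}
\end{equation}
in distributions and equals $(\rho_\pm,\vm_\pm,\mS_\pm)$ on $\{\pm y>Lt\}$ for some $L>0$. Its velocity, Reynolds stress and energy are
$$
\vu=(u,v)=\frac{\vm}{\rho},\qquad \mR=\mS-\rho\vu\otimes\vu-p(\rho)\id,\qquad E=\half{\rm tr}\,\mS+P(\rho)-p(\rho).
$$
\end{defn}

In terms of \eqref{eq:h} we have
\begin{equation}\label{eq:E}
E=\half(\rho u^2+\mR_{11})+\half\mS_{22}+h(\rho).
\end{equation}
For every $\Psi=\Psi(t,y)$, the triple
$$
\opP[\Psi]:=(\Psi_{yy},\,-\Psi_{ty}\ve_2,\,\Psi_{tt}\,\ve_2\otimes\ve_2)
$$
solves \eqref{eq:lin}. Moreover any function of $(t,y)$ can be added to $\mS_{11}$ without affecting \eqref{eq:lin}.

\subsection{The Convex Integration Theorem}

For $\rho>0$ and $Q>p(\rho)$ let
$$
\sK_{\rho,Q}=\Big\{\Big(\rho\vw,\ \rho\vw\otimes\vw+p\id,\ \big(\half\rho|\vw|^2+P+p\big)\vw\Big)\ \Big|\ \vw\in\R^2,\ \half\rho|\vw|^2+p\leq Q\Big\},
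$$
where $p=p(\rho)$ and $P=P(\rho)$. This is a subset of the seven-dimensional space of triples $(\vm,\mS,\vF)$. The next statement is \cite[Thm.~2.11]{Mar}, whose structural assumptions are verified in \cite[Sect.~3.2]{Mar}; see also \cite[Thm.~3.7]{Mar}. Our $\mS$ is the matrix $\mathbb U+q\id$ of that paper.

\begin{thm}[\name{Markfelder}]\label{thm:ci}
Let $\Gamma\subset\R^3$ be an open cube. Let $(\rho,\vm,\mS,\vF)\in C^1(\overline\Gamma)$, with $\min\rho>0$, satisfy \eqref{eq:lin} and $\partial_tE+\Div\vF=0$. Suppose that $Q>\max p(\rho)$ and that $(\vm,\mS,\vF)$ lies in the interior of the convex hull of $\sK_{\rho,Q}$ at every point of $\Gamma$. Then there are infinitely many $(\vm',\mS',\vF')\in L^\infty(\Gamma)$ with values in $\sK_{\rho,Q}$ a.e.\ such that
\begin{equation}\label{eq:ci}
\begin{gathered}
\Div(\vm'-\vm)=0,\qquad\partial_t(\vm'-\vm)+\Div(\mS'-\mS)={\bf0},\\
\partial_t(E'-E)+\Div(\vF'-\vF)\leq0
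\end{gathered}
\end{equation}
in distributions on $\R^3$, where the differences are extended by zero.
\end{thm}

The last relation in \eqref{eq:ci} is in fact an equality. Indeed its left-hand side is a non-positive measure and the divergence of a compactly supported field.

We will use energy fluxes of the form
\begin{equation}\label{eq:F}
\vF=(E+p(\rho))\vu+\mR\vu+g\,\ve_2 .
\end{equation}
Since $\mR$ degenerates in Sect.~\ref{sec:max}, we need a bound on $Q$ which does not depend on the smallest eigenvalue of $\mR$.

\begin{lemma}\label{lem:hull}
For every $C_0\geq1$ there is $Q>p(C_0)$ with the following property. Suppose that $\rho,\rho^{-1},|\vm|,|\mS|,|g|\leq C_0$ and that
\begin{equation}\label{eq:strict}
\mR-C_0^{-1}|g|\,\ve_2\otimes\ve_2\quad\text{is positive definite.}
\end{equation}
Then $(\vm,\mS,\vF)$, with $\vF$ given by \eqref{eq:F}, is an interior point of the convex hull of $\sK_{\rho,Q}$.
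\end{lemma}

\begin{proof}
Let $\vw_1$ be a random vector, uniformly distributed on a solid ellipse centred at the origin, whose covariance is $\rho^{-1}$ times the matrix in \eqref{eq:strict}. Let $w_2$ be an independent random variable with mean zero whose values are the roots of
$$
z^2-2C_0\,{\rm sign}(g)\,z-\frac{|g|}{C_0\rho}=0 .
$$
Then $\rho\,\mathbb Ew_2^2=|g|/C_0$ and $\rho\,\mathbb Ew_2^3=2g$. Hence $\vw'=\vw_1+w_2\ve_2$ satisfies
$$
\mathbb E\vw'={\bf0},\qquad\rho\,\mathbb E(\vw'\otimes\vw')=\mR,\qquad\half\rho\,\mathbb E(|\vw'|^2\vw')=g\ve_2 .
$$
The vector $\vw=\vu+\vw'$ is bounded in terms of $C_0$. For large $Q$ it therefore defines a random point of $\sK_{\rho,Q}$, and the mean of this point is $(\vm,\mS,\vF)$.

If the mean were not interior, some non-constant affine function would be non-negative on $\sK_{\rho,Q}$ and zero at the mean. It would vanish almost surely at the random point. But as a function of $\vw$ it is a non-zero polynomial, and the law of $\vw$ is absolutely continuous. This is a contradiction.
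\end{proof}

\begin{prop}\label{prop:ci}
Let $(\rho,\vm,\mS)$ be a relaxed flow and $g$ a bounded function. Suppose that the flux \eqref{eq:F} satisfies $\partial_tE+\Div\vF=-\mu$ with a measure $\mu\geq0$. Let $\Omega\subset\{|y|<Lt\}$ be a non-empty open set such that
\begin{itemize}
\item $\mu(\Omega)=0$, and $\mR$ and $g$ vanish a.e.\ outside $\Omega$;
\item on $\Omega$ all fields are $C^1$, and \eqref{eq:strict} holds with a fixed $C_0$.
\end{itemize}
Then there are infinitely many admissible solutions with density $\rho$ and dissipation measure $\mu$.
\end{prop}

\begin{proof}
Up to a Lebesgue null set, $\Omega$ is a countable disjoint union of open cubes whose closures lie in $\Omega$. After enlarging $C_0$, Lemma~\ref{lem:hull} allows us to apply Thm.~\ref{thm:ci} on each cube with the same $Q$. By dominated convergence the identities \eqref{eq:ci} can be summed over the cubes. This gives infinitely many bounded solutions of \eqref{eq:euler} for $t>0$, each with dissipation measure $\mu$. They coincide with the initial states for $|y|>Lt$, so the weak formulations also hold with the initial terms.
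\end{proof}

\section{Solutions Which Beat the Self-Similar Solution}\label{sec:beat}

In this section we assume that
\begin{equation}\label{eq:bad}
u_-\neq u_+,\qquad\text{or}\qquad\gamma\neq3\text{ and the self-similar solution has a shock.}
\end{equation}
We call a relaxed flow \emph{fan-like} if it has three properties. It is independent of $x$, and it is invariant under $(t,y)\mapsto(\lambda t,\lambda y)$ for some $\lambda>1$. Furthermore, finitely many planes $y=\xi t$ divide $\{t>0\}$ into wedges on each of which the flow is smooth up to the boundary planes. The self-similar solution is an example.

\subsection{A Local Gain of Energy}

\begin{lemma}\label{lem:gain}
In a suitable Galilean frame there are $c_0,C>0$ such that for every small $\ep>0$ there is a fan-like relaxed flow with the following properties. It equals the data for $|y|>Ct$, it satisfies $\rho,\rho^{-1},|\vm|\leq C$, and
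$$
\mR\geq-C\ep^2\id,\qquad\int_\R(E-E_\ts)\dd y\leq-2c_0\ep t\quad\text{for all }t>0 .
$$
\end{lemma}

\begin{proof}
\textbf{Case 1: a contact discontinuity.} We mix the two tangential velocities, as in \name{Sz\'ekelyhidi}'s treatment of the incompressible vortex sheet \cite{Sze}. Choose the frame in which the states next to the contact are $(\rho_m,(\pm\alpha,0))$ for $\pm y>0$. Here $\alpha\neq0$. In the wedge $|y|<\ep t$ replace the self-similar solution by
$$
\rho=\rho_m,\qquad\vm={\bf0},\qquad\mS=p(\rho_m)\id+\rho_m\begin{pmatrix}\alpha^2/2&-\ep\alpha\\-\ep\alpha&0\end{pmatrix}.
$$
The jump conditions for \eqref{eq:lin} hold on $y=\pm\ep t$. We have $\mR\geq-2\rho_m\ep^2\id$, and the energy integral equals $-\half\rho_m\alpha^2\ep t$.

\textbf{Case 2: a shock, and $\gamma\neq3$.} Choose the frame in which the shock lies on $y=0$ and $u=0$ next to it. Let $\rho_l,\rho_r$ be the adjacent densities. The quantities $j=\rho v\neq0$ and $s=\rho v^2+p$ agree on both sides. Put
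$$
\rho_*=\half(\rho_l+\rho_r),\qquad v_*=j/\rho_*,\qquad\Pi(\rho)=s-j^2/\rho .
$$
The function $\Pi-p$ is strictly concave and vanishes at $\rho_l$ and $\rho_r$. Thus $\Pi(\rho_*)>p(\rho_*)$.

We claim that there is a smooth, positive, $1$-periodic function $b$ with
\begin{equation}\label{eq:b}
\int_0^1b=\rho_*,\qquad\max p(b)<\Pi(\rho_*),\qquad\int_0^1h(b)<\half\big(h(\rho_l)+h(\rho_r)\big).
\end{equation}
For $\gamma<3$ take $b=\rho_*$, since $h$ is strictly convex. For $\gamma>3$, $h$ is a negative multiple of $p$. Consider a step function with mean $\rho_*$ and values $0$ and $\Pi(\rho_*)^{1/\gamma}$. Its mean pressure is the value at $\rho_*$ of
$$
\rho\,\Pi(\rho)^{1-1/\gamma}=\rho^{1/\gamma}(s\rho-j^2)^{1-1/\gamma}.
$$
This function is strictly concave and equals $p$ at $\rho_l$ and $\rho_r$. So the step function satisfies the last inequality in \eqref{eq:b}. Moving its values slightly towards $\rho_*$ and mollifying proves the claim.

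By \eqref{eq:b} we can fix $\chi\in C_c^\infty((-1,1);[0,1])$ such that
\begin{equation}\label{eq:c0}
-3c_0:=\int_{-1}^1\int_0^1h\big(\rho_*+\chi(z)(b(r)-\rho_*)\big)\dd r\dd z-h(\rho_l)-h(\rho_r)<0 .
\end{equation}
Fix also a smooth cutoff $\chi_0(\xi)$ which equals $1$ near $0$ and whose compact support meets no other wave. Let $H$ be periodic with $H''=b-\rho_*$. With $\xi=y/t$ and $\zeta=y-v_*t$ define
\begin{align*}
\Psi_1&=t^2\chi_0(\xi)\int_{-\infty}^\xi(\xi-z)\big(\rho_*-\rho_\ts(z)\big){\bf1}_{\{|z|<\ep\}}\dd z,\\
\Psi_2&=N^{-2}\chi(\xi/\ep)\,\zeta^2H(N\log|\zeta|).
\end{align*}
For $\ep<|v_*|$, $\zeta$ does not vanish where $|\xi|\leq\ep$. Add $\opP[\Psi_1+\Psi_2]$ to the self-similar solution and choose $\mS_{11}$ so that $\mR_{11}=0$. The result is invariant under scaling by $e^{1/N}$, and $\mR_{12}=0$.

The integral in $\Psi_1$ vanishes for $\xi\leq-\ep$ and is a constant of size $O(\ep^2)$ for $\xi\geq\ep$. Hence for $|\xi|>\ep$ the whole perturbation is $O(\ep^2)$. For $|\xi|<\ep$, adding $\opP[\Psi_1]$ gives $(\rho,m_2,\mS_{22})=(\rho_*,j,s)+O(\ep)$. After adding $\opP[\Psi_2]$, with $N$ large depending on $\ep$, we have there
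$$
(\rho,m_2,\mS_{22})=\big(\tilde\rho,\ \tilde\rho v_*,\ \tilde\rho v_*^2+\Pi(\rho_*)\big)+O(\ep),
$$
where $\tilde\rho=\rho_*+\chi(\xi/\ep)\big(b(N\log|\zeta|)-\rho_*\big)$. Thus $\mR_{22}=\Pi(\rho_*)-p(\tilde\rho)+O(\ep)>0$ in this wedge.

Finally, the phase is $N\log t+N\log|\xi-v_*|$. As $N\to\infty$, integrals in $\xi$ therefore converge to their periodic averages, uniformly in $t$. The average of $\tilde\rho-\rho_*$ is zero. For large $N$, \eqref{eq:E} and \eqref{eq:c0} give $\int(E-E_\ts)\dd y=(-3c_0\ep+O(\ep^2))t$.
\end{proof}

\subsection{Moving the Dissipation onto the Shocks}

\begin{prop}\label{prop:beat}
If \eqref{eq:bad} holds, there are $\kappa>0$ and infinitely many admissible solutions with $\mu\geq(1+\kappa)\mu_\ts$ and $\mu\neq0$.
\end{prop}

\begin{proof}
Take the flow of Lemma~\ref{lem:gain}. Put $\theta=\ep^{3/2}$ and
$$
\Psi_3=\theta t^2\Big(1-\frac{y^2}{L^2t^2}\Big)_+^2 .
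$$
Add $\opP[\Psi_3]$, and add $2\theta$ to $\mS_{11}$ on $\{|y|<Lt\}$. On this wedge $\partial_t^2\Psi_3=\theta(2+6y^4/(Lt)^4)\geq2\theta$, while $\rho$ and $\vm$ change by $O(\theta/L)$. Fix $L$ large, independently of $\ep$. Then $\mR$ increases by at least $\theta\id$ in the wedge. For small $\ep$ we obtain
$$
\mR\geq\half\theta\id\quad\text{for }|y|<Lt,\qquad\int_\R(E-E_\ts)\dd y\leq-c_0\ep t .
$$
Now add to $\mS_{11}$, on the same wedge, the non-negative function of $t$ which turns the last inequality into an equality. The flow is still fan-like.

If there are shocks, choose $\kappa$ with $\kappa\sum d_i=c_0\ep$ and put $\nu_i=\kappa d_i$. Otherwise take a single index, with $\sigma_1=0$ and $\nu_1=c_0\ep$. Define $F_1$ by \eqref{eq:F}, and let
$$
F_2=[\vF_\ts]_2-\partial_t\int_{-\infty}^y(E-E_\ts)(t,z)\dd z-\sum_i\nu_i{\bf1}_{\{y>\sigma_it\}} .
$$
This function is bounded and piecewise smooth because the flow is fan-like. It equals $F_\pm$ for $\pm y>Lt$. So the function $g$ determined by \eqref{eq:F} is bounded and vanishes outside the wedge. Moreover
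$$
-(\partial_tE+\Div\vF)=\mu_\ts+\sum_i\nu_i\,\delta(y-\sigma_it).
$$
Prop.~\ref{prop:ci} applies, with $\Omega$ equal to the wedge minus finitely many planes.
\end{proof}

\section{Upper Bounds on the Dissipation}\label{sec:upper}

\subsection{Relative Energy}

The following facts are standard consequences of the relative energy method \cite{Daf79,DiP,CheChe,FeiKre}. We recall why they hold on the whole plane.

\begin{lemma}\label{lem:rel}
Every admissible solution equals the initial states on $\{\pm y>Lt\}$ for some $L$. If $u_-=u_+$ and the self-similar solution has no shock, then it is the only admissible solution.
\end{lemma}

\begin{proof}
Let $(\bar\rho,\bar\vu)$ be a constant state, or a self-similar solution made of rarefactions. Then $\bar u$ is constant and $\partial_y\bar v\geq0$. Write $f(\rho|\bar\rho)=f(\rho)-f(\bar\rho)-f'(\bar\rho)(\rho-\bar\rho)$ and $\mathcal E=\half\rho|\vu-\bar\vu|^2+P(\rho|\bar\rho)$. The relative energy inequality reads
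$$
\partial_t\mathcal E+\Div\big[\mathcal E\vu+(p(\rho)-p(\bar\rho))(\vu-\bar\vu)\big]\leq-\big(\rho(v-\bar v)^2+p(\rho|\bar\rho)\big)\partial_y\bar v\leq0 .
$$
As $\rho$ and $\vu$ are bounded and $\inf\bar\rho>0$, the flux is bounded by $L\mathcal E$ for some $L$. Both claims follow by integration over backward cones of speed $L$.
\end{proof}

\subsection{Averaging in the Tangential Direction}\label{subsec:avg}

Let $\gamma>1$ and $u_\pm=0$. A \emph{reference flow} is a relaxed flow which is independent of $x$ and has the form $\big(\rho^\circ,m^\circ\ve_2,{\rm diag}(p(\rho^\circ),S^\circ)\big)$. Its energy is $E^\circ=\half S^\circ+h(\rho^\circ)$. The energy it has lost by time $t$, per unit length in $x$, is
$$
M^\circ(t):=t(F_--F_+)-\int_\R(E^\circ-E_0)\dd y .
$$
With $v^\circ=m^\circ/\rho^\circ$ we introduce the operator
$$
\opL=\partial_t^2+2v^\circ\partial_t\partial_y+\big((v^\circ)^2-p'(\rho^\circ)\big)\partial_y^2 .
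$$

Now let $(\rho,\vm)$ be any admissible solution, with dissipation measure $\mu$. Choose $L$ so large that the solution and the reference flow equal the data for $|y|>Lt$. For $X\geq1$ write $\langle f\rangle=\frac1{2X}\int_\R e^{-|x|/X}f\dd x$ and define
\begin{gather*}
M_X(t)=\frac1{2X}\int_{(0,t)\times\R^2}e^{-|x|/X}\dd\mu,\\
K(t)=\int_\R\langle\rho u^2\rangle\dd y,\qquad\eta(t)=\frac1X\int_0^t\sqrt{sK(s)}\dd s .
\end{gather*}
Constants may depend on the solution and on the reference flow, but not on $t$ or $X$. For example, $K(t)\leq Ct$.

\begin{lemma}\label{lem:avg}
There are $\Psi\in W^{2,\infty}_{\rm loc}([0,\infty)\times\R)$, $I\in W^{2,\infty}_{\rm loc}([0,\infty))$ and functions $f_0,f_1$ with
\begin{equation}\label{eq:f}
\|f_0(t)\|_{L^1(\R)}+\int_0^t\|f_1(s)\|_{L^\infty(\R)}\dd s\leq C\eta(t)
\end{equation}
such that the following statements hold.
\begin{enumerate}
\item We have $\Psi=\Psi_t=0$ at $t=0$, $\Psi_y=0$ for $|y|\geq Lt$, and $\Psi_{yy}=\langle\rho\rangle-\rho^\circ-f_0$.
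\item Where the reference flow has zero Reynolds stress, $\opL\Psi\geq-f$ with $f:=C(|f_0|+|f_1|)$.
\item If the reference flow equals one of the two initial states on the backward characteristic triangle of that state with vertex $(t,y)$, then $\Psi(t,y)\geq-Ct\eta(t)$.
\item We have $|I|\leq Ct^3$, $|I'|\leq Ct^2$ and $\big|I-\int_{-Lt}^{Lt}\Psi\dd y\big|\leq Ct^2\eta$.
\item For a.e.\ $t>0$,
\begin{equation}\label{eq:master}
\half I''+\half K+\int_\R\big(\langle h(\rho)\rangle-h(\rho^\circ)\big)\dd y+M_X-M^\circ\leq C\eta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat\rho=\langle\rho\rangle-\rho^\circ$, $\hat m=\langle\rho v\rangle-m^\circ$ and $\hat S=\langle\rho v^2+p(\rho)\rangle-S^\circ$. These functions are bounded and vanish for $|y|>Lt$. Averaging the equations gives
$$
\hat\rho_t+\hat m_y=e_0,\qquad\hat m_t+\hat S_y=e_1,\qquad\langle E\rangle_t+\langle F_2\rangle_y+\langle\mu\rangle=e_2 .
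$$
The $e_i$ arise when $\partial_x$ falls on the weight. The three $x$-fluxes $\rho u$, $\rho uv$ and $(E+p)u$ are bounded by $C\rho|u|$. Hence $|e_i|\leq CX^{-1}\langle\rho u^2\rangle^{1/2}$, and so
$$
\|e_i(t)\|_{L^1(\R)}\leq CX^{-1}\sqrt{tK(t)}=C\eta'(t).
$$
Thus $f_0=\int_0^te_0\dd s$ and $f_1=\int_{-\infty}^ye_1\dd z$ satisfy \eqref{eq:f}. Define
$$
\Psi(t,y)=\int_0^t(t-s)(\hat S-f_1)(s,y)\dd s,\qquad I(t)=\int_0^t(t-s)\int_\R\hat S(s,y)\dd y\dd s .
$$
The averaged equations yield $\Psi_{tt}=\hat S-f_1$, $\Psi_{ty}=-\hat m$ and $\Psi_{yy}=\hat\rho-f_0$. Statements (a) and (d) follow.

Where $S^\circ=(m^\circ)^2/\rho^\circ+p(\rho^\circ)$, convexity of $(\rho,m)\mapsto m^2/\rho+p(\rho)$ gives
$$
\hat S\geq2v^\circ\hat m+\big(p'(\rho^\circ)-(v^\circ)^2\big)\hat\rho .
$$
This is (b). In the situation of (c), $\opL$ is a wave operator with constant coefficients on the triangle $\triangle$. D'Alembert's formula $\Psi(t,y)=\frac1{2c_\pm}\iint_\triangle\opL\Psi$, together with (b) and \eqref{eq:f}, proves (c).

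Finally, the averaged energy balance integrates to
$$
\int_\R(\langle E\rangle-E^\circ)\dd y=M^\circ-M_X+\int_0^t\int_\R e_2\dd y\dd s .
$$
Inserting \eqref{eq:E} we obtain (e).
\end{proof}

\subsection{The Exponent $\gamma=3$}

\begin{prop}\label{prop:three}
If $\gamma=3$ and $u_-=u_+$, then the self-similar solution is maximal.
\end{prop}

\begin{proof}
We may assume that $u_\pm=0$ and, by Lemma~\ref{lem:rel}, that there is a shock. Consider an admissible solution with $\nu:=\mu-\mu_\ts\geq0$. We apply Lemma~\ref{lem:avg} with the self-similar solution as reference flow, and with $L$ larger than the moduli of all its characteristic speeds.

Fix $T>0$ and put $\eta_T=X^{-1}(\int_0^TK\dd t)^{1/2}$. Then $\eta(t)\leq t\eta_T$ on $[0,T]$. In this proof constants may depend on $T$, and all integrals are restricted to $t<T$. We claim that there is a convex $w\in C^2([0,T])$, independent of $X$, with $w>0$ on $[0,T)$, $w(T)=w'(T)=0$ and
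\begin{equation}\label{eq:claim3}
\iint_{|y|<Lt}w''\Psi\dd y\dd t\geq-C\eta_T .
\end{equation}
By the Lax inequalities, Lemma~\ref{lem:avg}~(c) applies on each shock and on its upstream side. So $\Psi\geq-C\eta_T$ there.

\textbf{Case 1: two shocks.} Work in the rest frame of the middle state, and let $c$ be its sound speed. Then $-c<\sigma_1<0<\sigma_2<c$. Put $\alpha_i=1-\sigma_i/c$, $\beta_i=1+\sigma_i/c$ and $\chi(s)=(\alpha_2\beta_1T-s)_+^3$. The functions
$$
G_1(s)=\int_{\beta_1}^{\beta_2}\chi(rs)\frac{{\rm d}r}r,\qquad G_2(s)=\int_{\alpha_2}^{\alpha_1}\chi(rs)\frac{{\rm d}r}r,\qquad w(s)=\int_{\alpha_2\beta_1}^{\alpha_1\beta_2}\chi(rs)\frac{{\rm d}r}r
$$
are convex, and $G_1(\alpha_it)+G_2(\beta_it)=w(t)$ for $i=1,2$. On the middle wedge $D$ define
$$
\lambda(t,y)=w(t)-G_1(t-y/c)-G_2(t+y/c).
$$
This function is concave in $y$ and vanishes on both shocks. Therefore $0\leq\lambda\leq w$. Moreover $\opL\lambda=w''$. Green's formula gives
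$$
\iint_Dw''\Psi=\iint_D\lambda\,\opL\Psi+\sum_{i=1}^2(c^2-\sigma_i^2)\int_0^T\big(|\lambda_y|\Psi\big)(t,\sigma_it)\dd t\geq-C\eta_T .
$$
Together with the upstream bound this proves \eqref{eq:claim3}.

\textbf{Case 2: one shock.} After a reflection it is a 1-shock, with speed $\sigma$. To its right lie the middle state, a possibly empty 2-rarefaction fan $D$, and the state $+$. Let $\lambda_{1,2}=v_\ts\mp c_\ts$. Since $\gamma=3$, the speed $\lambda_1$ is constant on $\{y>\sigma t\}$. There we have $\lambda_1<\sigma<\lambda_2$, and $\lambda_2=y/t$ in $D$. Put $D_i=\partial_t+\lambda_i\partial_y$, $A=D_1\Psi$ and $B=D_2\Psi$. A direct calculation shows that
$$
D_2A=\opL\Psi,\qquad D_1B=\opL\Psi+{\bf1}_D\,\frac{A-B}t\qquad\text{on }\{y>\sigma t\}.
$$

By \eqref{eq:f}, $\iint_Df/t\leq C\eta_T$, and the integral of $f$ over any fixed bounded set is at most $C\eta_T$. We denote negative parts by a superscript minus. Integrating the first equation along the rays of the fan gives $\iint_DA^-/t\leq C\eta_T$. The second equation implies $D_1(B^-)\leq f+{\bf1}_DA^-/t$. Backward 1-characteristics stay to the right of the shock and reach $t=0$, where $B=0$. Hence
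$$
\iint_{\sigma t<y<Lt}B^-\leq C\eta_T .
$$

For $y\geq(v_++c_+)t$, Lemma~\ref{lem:avg}~(c) gives $\Psi\geq-C\eta_T$. In the fan we integrate $D_1\Psi=A$, starting from the line $y=(v_++c_+)t$. In the remaining wedge we integrate $D_2\Psi=B$, starting from the shock. In both cases the characteristics are parallel lines. We conclude that $\iint_{|y|<Lt}\Psi^-\leq C\eta_T$. So \eqref{eq:claim3} holds with $w=(T-t)^3$.

\textbf{Conclusion.} For $\gamma=3$ we have $h=0$. Multiply \eqref{eq:master} by $2w$ and integrate by parts twice. By \eqref{eq:claim3} and Lemma~\ref{lem:avg}~(d),
$$
\int_0^TwK\dd t+\frac1X\int_0^Tw(t)\int_{(0,t)\times\R^2}e^{-|x|/X}\dd\nu\dd t\leq\frac CX\Big(\int_0^TK\dd t\Big)^{1/2}.
$$
Since $K\leq Ct$, it follows that $\int_0^{T/2}K\dd t\to0$ as $X\to\infty$. As $T$ is arbitrary, also $\int_0^TK\dd t\to0$. Now multiply the inequality by $X$ and let $X\to\infty$. This gives $\nu=0$.
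\end{proof}

\subsection{Proofs of Thm.~\ref{thm:class} and Cor.~\ref{cor:never}}

Thm.~\ref{thm:class} follows from Prop.~\ref{prop:beat}, Lemma~\ref{lem:rel} and Prop.~\ref{prop:three}.

\begin{proof}[Proof of Cor.~\ref{cor:never}]
The maps $(t,x,y)\mapsto(\lambda t,\lambda x+x_0,\lambda y)$, with $\lambda>0$ and $x_0\in\R$, form a connected group. It acts on the set of maximal solutions, continuously in $L^1_{\rm loc}$. Each orbit is a connected metric space, so it is a single point or uncountable. If the orbit of a solution is a point, the solution depends only on $y/t$. By Lemma~\ref{lem:ss} it is then the self-similar solution. This proves the first claim.

If there is exactly one maximal solution, it is therefore the self-similar one. For $\gamma\neq3$, Thm.~\ref{thm:class} and Lemma~\ref{lem:rel} show that there is no other admissible solution. The converse is clear.
\end{proof}

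\section{Wild Solutions Which Are Maximal}\label{sec:max}

Let $1<\gamma<3$. Then $h$ is a positive multiple of $p$. Fix $\rho_\pm$, and let $V=v_--v_+$ be large. By the intermediate value theorem there is a frame in which $u_\pm=0$, $v_+<0<v_-$ and
$$
\rho_-v_-^2+p(\rho_-)=\rho_+v_+^2+p(\rho_+)=:S_0 .
$$
Put $m_\pm=\rho_\pm v_\pm$ and $J=m_--m_+$. We write $\asymp$ for two-sided bounds whose constants depend only on $\gamma$ and $\rho_\pm$. Then $|v_\pm|\asymp J\asymp V$ and $S_0\asymp V^2$. In particular, for large $V$,
\begin{equation}\label{eq:supersonic}
v_++c_+<0<v_--c_- .
\end{equation}

\subsection{Step 1: A Family of Self-Similar Profiles}

If $\Phi=t^2\phi(\xi)$ with $\xi=y/t$, then the non-zero components of $\opP[\Phi]$ are
\begin{equation}\label{eq:profile}
\rho=\phi'',\qquad m=\xi\phi''-\phi',\qquad S=2\phi-2\xi\phi'+\xi^2\phi'' .
\end{equation}
The initial states correspond to $\phi_\pm=\half\rho_\pm\xi^2-m_\pm\xi+\half S_0$.

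\begin{lemma}\label{lem:profile}
Let $V$ be large. Then the self-similar solution consists of two shocks, with speeds $\sigma_1<0<\sigma_2$. For each $k\in[\frac14,16]$ there are $\xi_-(k)<\sigma_1$, $\xi_+(k)>\sigma_2$ and $\phi_k\in C^2(\R)$ with the following properties, where $\rho_k,m_k,S_k$ are given by \eqref{eq:profile}.
\begin{enumerate}
\item We have $\phi_k=\phi_\pm$ for $\pm(\xi-\xi_\pm)\geq0$. The $\xi_\pm$ are smooth in $k$, and $\phi_k(\xi)$ is smooth in $(k,\xi)$ on $\{\xi_-\leq\xi\leq\xi_+\}$.
\item On $[\xi_-,\xi_+]$ we have $\rho_k\geq\min\rho_\pm$ and $h'(\rho_k)={\rm const}-\frac k2(\xi-\xi_c)^2$, with some $\xi_c(k)\in(\xi_-,\xi_+)$.
\item On the same interval, $r_k:=S_k-m_k^2/\rho_k-p(\rho_k)\geq c_1\,{\rm dist}(\xi,\{\xi_-,\xi_+\})$, where $c_1>0$ does not depend on $k$.
\item $\int_\R\big(\half S_k+h(\rho_k)-E_\ts\big)\dd\xi<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
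\emph{Construction.} For $b>\max\rho_\pm$ define $\beta_b$ by
$$
h'(\beta_b(z))=\max\big\{h'(b)-\half z^2,\ h'(\rho_\pm)\big\}\qquad\text{for }\pm z\geq0 .
$$
Let $z_b(r)=\sqrt{2(h'(b)-h'(r))}$. The moments
\begin{align*}
N_0(b)&:=\int_\R(\beta_b-\rho_0)\dd z=\sum_\pm\int_{\rho_\pm}^bz_b(r)\dd r,\\
N_1(b)&:=\int_\R z(\beta_b-\rho_0)\dd z=\int_{\rho_+}^{\rho_-}\big(h'(b)-h'(r)\big)\dd r
\end{align*}
are smooth in $b$. We set $\rho_k(\xi)=\beta_b(\sqrt k(\xi-\xi_c))$, and determine $\phi_k$ by $\phi_k''=\rho_k$ and $\phi_k=\phi_-$ near $-\infty$. Then $\phi_k=\phi_+$ near $+\infty$ if and only if $\int(\rho_k-\rho_0)\dd\xi=J$ and $\int\xi(\rho_k-\rho_0)\dd\xi=0$. With $d=\rho_--\rho_+$ these conditions read
$$
\frac{N_0}{\sqrt k}+d\,\xi_c=J,\qquad\frac{N_1}k+\frac{N_0}{\sqrt k}\,\xi_c+\frac d2\,\xi_c^2=0 .
$$
They hold if
\begin{equation}\label{eq:bk}
N_0^2-2dN_1=kJ^2,\qquad\xi_c=-\frac{2N_1}{\sqrt kN_0+kJ}.
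\end{equation}
By the Cauchy-Schwarz inequality,
$$
(N_0^2-2dN_1)'=2h''(b)\Big(N_0\sum_\pm\int_{\rho_\pm}^b\frac{{\rm d}r}{z_b(r)}-d^2\Big)\geq2h''(b)\big((2b-\rho_--\rho_+)^2-d^2\big)>0 .
$$
For large $b$ we have $N_0\asymp b^{(\gamma+1)/2}$ and $N_1=O(b^{\gamma-1})$. So for large $V$, \eqref{eq:bk} determines $b$ and $\xi_c$ as smooth functions of $k$. With $\ell=b^{(\gamma-1)/2}$ we get, uniformly in $k$,
$$
b\asymp V^{2/(\gamma+1)},\qquad b\ell\asymp V,\qquad\xi_c=O(\ell/b).
$$
The endpoints $\xi_\pm=\xi_c\pm z_b(\rho_\pm)/\sqrt k$ satisfy $\pm\xi_\pm\asymp\ell$. This gives (a) and (b).

\emph{Proof of (c).} From \eqref{eq:profile} we obtain
$$
m_k'=\xi\rho_k',\qquad S_k'=\xi^2\rho_k',\qquad r_k'=\Big(\big(\xi-m_k/\rho_k\big)^2-p'(\rho_k)\Big)\rho_k' .
$$
The total variation of $\rho_k$ is at most $2b$. Therefore
\begin{equation}\label{eq:sizes}
m_k=O(V),\qquad|S_k-S_0|+p(\rho_k)=O(\ell^2b)=o(V^2).
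\end{equation}
Hence there is $\rho^\sharp>\max\rho_\pm$, independent of $V$ and $k$, such that $r_k\geq S_0/2$ wherever $\rho_k\geq\rho^\sharp$.

For large $V$, the rest of $[\xi_-,\xi_+]$ consists of two intervals adjacent to $\xi_\pm$. On their closures $\rho_k'\neq0$ and $m_k=m_\pm+O(\ell)$. Since $\ell=o(V)$, the first factor of $r_k'$ is positive there. As $r_k(\xi_\pm)=0$, (c) follows by compactness in $k$.

\emph{The shocks, and proof of (d).} For large $V$ the self-similar solution has two shocks. Its middle density $\rho_m$ is determined by
$$
V=\sum_\pm\sqrt{\big(p(\rho_m)-p(\rho_\pm)\big)\big(\rho_\pm^{-1}-\rho_m^{-1}\big)} .
$$
Thus $\rho_m\asymp V^{2/\gamma}$, and $b=o(\rho_m)$. By the Rankine-Hugoniot conditions, the middle state corresponds via \eqref{eq:profile} to
$$
\phi_m=\phi_-+\half(\rho_m-\rho_-)(\xi-\sigma_1)^2=\phi_++\half(\rho_m-\rho_+)(\xi-\sigma_2)^2 .
$$
So $\phi_+-\phi_-=J\xi-\half d\xi^2$ is negative at $\sigma_1$ and positive at $\sigma_2>\sigma_1$. This polynomial passes from negative to positive values only at $0$. Hence $\sigma_1<0<\sigma_2$. Comparing coefficients gives $S_m\geq S_0$ and
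$$
(\rho_m-\rho_-)|\sigma_1|+(\rho_m-\rho_+)\sigma_2=J .
$$
In particular $\sigma_i=O(V/\rho_m)=o(\ell)$, so both speeds lie in $(\xi_-,\xi_+)$.

Since $h$ is convex and $h(0)=0$, we have $h(\rho_m)-h(\rho_\pm)\geq(\rho_m-\rho_\pm)h(\rho_m)/\rho_m$. It follows that
$$
\int_\R(E_\ts-E_0)\dd\xi\geq J\,\frac{h(\rho_m)}{\rho_m}\asymp V\rho_m^{\gamma-1}.
$$
On the other hand, \eqref{eq:sizes} gives $\int(\half S_k+h(\rho_k)-E_0)\dd\xi=O(\ell^3b)=O(Vb^{\gamma-1})$. As $b=o(\rho_m)$, (d) follows.
\end{proof}

From now on $V$ is fixed so that \eqref{eq:supersonic} and Lemma~\ref{lem:profile} hold. Constants may depend on $V$.

\subsection{Step 2: The Weight and the Reference Flow}

\begin{lemma}\label{lem:weight}
For every $\tau>0$ there are smooth functions $k:(0,\infty)\to[\frac14,16]$ and $w:(0,\infty)\to(0,\infty)$, and sequences $T_n\to\infty$ and $X_n\geq1$, with the following properties.
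\begin{enumerate}
\item We have $|(t\partial_t)^jk|\leq\tau$ for $j=1,2,3$, and $w''=2kw/t^2$.
\item We have $w\leq t^{-1/2}$, $|w'|\leq5w/t$ and $\int_1^\infty w\dd t=\infty$.
\item With $W_n(t)=\int_t^{T_n}w\dd s$ it holds that
$$
W_n(0)+\int_0^{T_n}\frac{tW_n^2}w\dd t\leq X_n,\qquad X_nT_n^2w(T_n)\leq1 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a smooth $a:\R\to[\half,5]$ with $a=\half$ on $(-\infty,0]$, and put
$$
w(t)=\exp\Big(-\int_0^{\log t}a(s)\dd s\Big),\qquad k(t)=\half(a^2+a-a')(\log t).
$$
The function $a$ alternates between the constants $\half$ and $5$. We make all transitions so slow that $k\in[\frac14,16]$ and (a) holds. The pointwise bounds in (b) are then clear.

In the $n$-th cycle, first keep $a=\half$ until $\int w\dd t$ has increased by $1$. Then raise $a$ to $5$. Let $\tilde w$ be the weight which would result from keeping $a=5$ forever, and let $\tilde W(t)=\int_t^\infty\tilde w\dd s$. For large $t$, $\tilde w$ is a multiple of $t^{-5}$ and $t\tilde W^2/\tilde w$ is a multiple of $t^{-2}$. Hence
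$$
X_n:=1+\tilde W(0)+\int_0^\infty\frac{t\tilde W^2}{\tilde w}\dd t<\infty .
$$
Keep $a=5$ until a time $T_n\geq n$ with $X_nT_n^2\tilde w(T_n)\leq1$. Then lower $a$ to $\half$ and begin the next cycle.
\end{proof}

Let $\Phi(t,y)=t^2\phi_{k(t)}(y/t)$. We take as reference flow
$$
(\rho^\circ,m^\circ,S^\circ)=(\Phi_{yy},-\Phi_{ty},\Phi_{tt}).
$$
It equals the data outside the zone
$$
Z=\{y_-(t)<y<y_+(t)\},\qquad y_\pm(t)=t\,\xi_\pm(k(t)).
$$
In $Z$ we write $\Delta=\min\{y-y_-,\,y_+-y\}/t$.

We have $\rho^\circ=\rho_{k(t)}(y/t)$. The differences $m^\circ-m_k$ and $S^\circ-S_k$ are linear combinations of $\partial_k\phi_k$, $\partial_k\phi_k'$ and $\partial_k^2\phi_k$ with coefficients $O(\tau)$. These three functions vanish at $\xi_\pm$, because $\phi_k-\phi_\pm$ vanishes to third order along the curves $\xi=\xi_\pm(k)$. So both differences are $O(\tau\Delta)$. By Lemma~\ref{lem:weight}~(a), the reference flow is continuous with first derivatives $O(1/t)$, and
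$$
\frac{\rm d}{{\rm d}t}\int_\R(E^\circ-E_\ts)\dd y=\int_\R\big(\half S_k+h(\rho_k)-E_\ts\big)\dd\xi\,\Big|_{k=k(t)}+O(\tau).
$$
Note also that $M^\circ=(d_1+d_2)t-\int(E^\circ-E_\ts)\dd y$, with the $d_i$ from \eqref{eq:mus}. By Lemma~\ref{lem:profile} we can thus fix $\tau$ so small that, for some $\kappa>0$,
\begin{gather}
r^\circ:=S^\circ-\frac{(m^\circ)^2}{\rho^\circ}-p(\rho^\circ)\geq\half c_1\Delta\quad\text{in }Z,\qquad\pm y_\pm'>0,\label{eq:ref1}\\
(M^\circ)'\geq(1+2\kappa)(d_1+d_2).\label{eq:ref2}
\end{gather}

\subsection{Step 3: Optimality of the Reference Flow}

\begin{prop}\label{prop:opt}
For every admissible solution there is a constant $C$ such that
$$
X_n\int_0^{T_n}w\,(M_{X_n}-M^\circ)\dd t\leq C\qquad\text{for all }n .
$$
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:avg}. By \eqref{eq:supersonic} and $\pm y_\pm'>0$, the backward characteristic triangle of a point outside $Z$ does not meet $Z$. Hence
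\begin{equation}\label{eq:obstacle}
\Psi\geq-Ct\eta\qquad\text{for }y\leq y_-(t)\text{ and for }y\geq y_+(t).
\end{equation}
The function $H=h'(\rho^\circ)$ is bounded and continuous. By Lemma~\ref{lem:profile}~(b),
$$
H_{yy}=-\frac k{t^2}{\bf1}_Z+a_-\,\delta(y-y_-)+a_+\,\delta(y-y_+),\qquad0\leq a_\pm\leq\frac Ct .
$$
We use in turn the convexity of $h$, Lemma~\ref{lem:avg}~(a), the bound \eqref{eq:obstacle} and Lemma~\ref{lem:avg}~(d):
\begin{align*}
\int_\R\big(\langle h(\rho)\rangle-h(\rho^\circ)\big)\dd y&\geq\int_\R H\Psi_{yy}\dd y-C\eta\\
&=-\frac k{t^2}\int_{y_-}^{y_+}\Psi\dd y+\sum_\pm a_\pm\Psi(t,y_\pm)-C\eta\ \geq\ -\frac k{t^2}I-C\eta .
\end{align*}
So \eqref{eq:master} becomes
\begin{equation}\label{eq:ode}
\half I''-\frac k{t^2}I+\half K+M_X-M^\circ\leq C\eta .
\end{equation}

Take $X=X_n$, multiply \eqref{eq:ode} by $w$ and integrate over $(0,T_n)$. Since $w''=2kw/t^2$, the first two terms give
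$$
\half(wI'-w'I)(T_n)\geq-CT_n^2w(T_n)\geq-\frac C{X_n}.
$$
There is no contribution from $t=0$, by Lemma~\ref{lem:avg}~(d) and Lemma~\ref{lem:weight}~(b). On the right-hand side, Fubini's theorem and Young's inequality yield
$$
C\int_0^{T_n}w\eta\dd t=\frac C{X_n}\int_0^{T_n}W_n\sqrt{tK}\dd t\leq\half\int_0^{T_n}wK\dd t+\frac{C^2}{2X_n^2}\int_0^{T_n}\frac{tW_n^2}w\dd t .
$$
The term containing $K$ is absorbed by the left-hand side of \eqref{eq:ode}. The last term is $O(1/X_n)$ by Lemma~\ref{lem:weight}~(c).
\end{proof}

\subsection{Step 4: A Strict Subsolution}

The Reynolds stress of the reference flow is ${\rm diag}(0,r^\circ)$. We need to create a positive entry $\mR_{11}$ which decays in $x$. To balance the resulting force, we lower the total pressure on each line $\{t,x={\rm const}\}$ by moving a little mass in the $y$-direction.

\begin{prop}\label{prop:strict}
There are infinitely many admissible solutions with a common density and a common dissipation measure $\mu\geq(1+\kappa)\mu_\ts$, which satisfy
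\begin{equation}\label{eq:loss}
X\big(M_X(t)-M^\circ(t)\big)\geq-Cte^{-t}-\frac CX\qquad\text{for all }t>0,\ X\geq1 .
\end{equation}
\end{prop}

\begin{proof}
\emph{The perturbation.} Let $\varphi=(y-y_-)(y_+-y){\bf1}_Z$ and $y_c=t\,\xi_c(k(t))$. Since $p'$ is a positive multiple of $h'$, we have in $Z$
$$
p'(\rho^\circ)=\beta_0(t)-\beta_1(t)(y-y_c)^2,\qquad\beta_1>0 .
$$
Fix $\chi\in C_c^\infty((\sigma_1,\sigma_2))$ with $\int\chi=1$. Choose smooth $\theta_1(t),\theta_2(t)$ such that $\theta=\theta_1\chi(y/t)+\theta_2\chi'(y/t)$ has the moments
$$
2\beta_1\int\theta\dd y=\int\varphi\dd y,\qquad6\beta_1\int(y-y_c)\theta\dd y=\int(y-y_c)\varphi\dd y .
$$
Integration by parts shows that $\varphi+p'(\rho^\circ)\theta_{yy}$ is orthogonal to $1$ and $y$. Hence there is a function $\alpha(t,y)$ which vanishes outside $Z$ and solves
$$
\alpha_{yy}=\varphi+p'(\rho^\circ)\theta_{yy}\qquad\text{on }\R.
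$$
For $t>0$ it is smooth on $\overline Z$, and $\alpha,\alpha_y,\alpha_{yy}$ vanish on $\partial Z$.

Let $\omega(x)=1/\cosh x$, so that $|\omega^{(j)}|\leq C_j\omega$. For a smooth function $\ep(t)>0$ put $\Theta=\ep\omega\theta$ and $A=\ep\omega\alpha$. Define
$$
\rho=\rho^\circ+\Theta_{yy},\qquad\vm=(m^\circ-\Theta_{ty})\ve_2,\qquad
\mS=\begin{pmatrix}p(\rho^\circ)+A_{yy}&-A_{xy}\\-A_{xy}&S^\circ+\Theta_{tt}+A_{xx}\end{pmatrix}.
$$
These fields solve \eqref{eq:lin}. They are continuous for $t>0$ and equal the data outside $Z$.

\emph{Choice of $\ep$.} Let $\bar\ep=\sum_{j=0}^3|\ep^{(j)}|$. Using a partition of unity with small positive coefficients, we can make $\bar\ep$ smaller than any given positive continuous function on $(0,\infty)$. We write $O_t$ for bounds whose constants are locally bounded in $t>0$ and independent of $x$, $y$ and of the small function $\ep$. In $Z$ we have
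$$
\mR_{11}=\ep\omega\varphi+O_t(\ep^2\omega^2\Delta),\qquad\mR_{12}=O_t(\ep\omega\Delta),\qquad\mR_{22}=r^\circ+O_t(\bar\ep\Delta).
$$
Moreover $\varphi$ is bounded below by a positive multiple of $t^2\Delta$. By \eqref{eq:ref1}, for small $\bar\ep$ we get $\mR_{11}\geq\half\ep\omega\varphi$, $\mR_{22}\geq\frac34r^\circ$ and $\mR_{12}^2<\frac14\mR_{11}r^\circ$. Thus
\begin{equation}\label{eq:Rpos}
\mR-\half r^\circ\,\ve_2\otimes\ve_2\quad\text{is positive definite in }Z .
\end{equation}

In accordance with \eqref{eq:F}, put $F_1=\mR_{12}v$. Let $q=\partial_t(E-E^\circ)+\partial_xF_1$. Decreasing $\bar\ep$ further, we arrange that $(\rho,\vm,\mS)$ is a relaxed flow with first derivatives $O(1/t)$, and that
\begin{equation}\label{eq:small}
|E-E^\circ|+|F_1|+|q|\leq e^{-t}\omega(x){\bf1}_Z,\qquad\int_\R|q|\dd y\leq\kappa(d_1+d_2).
\end{equation}

\emph{The energy flux.} Define
\begin{align*}
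\Lambda(t,x)&=\frac1{d_1+d_2}\Big((M^\circ)'(t)-\int_\R q\dd y\Big),\\
F_2&=F_--\int_{-\infty}^y(\partial_tE^\circ+q)\dd z-\Lambda\sum_{i=1}^2d_i{\bf1}_{\{y>\sigma_it\}} .
\end{align*}
Then $\partial_tE+\Div\vF=-\mu$ with $\mu:=\Lambda\mu_\ts$. By \eqref{eq:ref2} and \eqref{eq:small}, $\Lambda\geq1+\kappa$. The definition of $M^\circ$ shows that $F_2=F_+$ for $y\geq y_+$.

The function $g=F_2-(E+p(\rho)+\mR_{22})v$ is therefore bounded, continuous across $\partial Z$, and zero outside $Z$. Off the two shock planes we have $|\partial_yg|\leq C/t$. On these planes $\Delta$ is bounded away from zero. It follows that $|g|\leq C\Delta$ in $Z$. By \eqref{eq:ref1} and \eqref{eq:Rpos}, condition \eqref{eq:strict} holds with a fixed $C_0$. Now Prop.~\ref{prop:ci}, with $\Omega$ equal to $Z$ minus the shock planes, provides the solutions.

\emph{Proof of \eqref{eq:loss}.} By the definition of $\Lambda$ and an integration by parts,
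\begin{align*}
2X(M_X-M^\circ)(t)&=-\int_0^t\iint e^{-|x|/X}q\dd x\dd y\dd s\\
&\geq-\iint|E-E^\circ|(t)\dd x\dd y-\frac1X\int_0^t\iint|F_1|\dd x\dd y\dd s .
\end{align*}
Since $Z$ has width $O(t)$, the claim follows from \eqref{eq:small}.
\end{proof}

\subsection{Step 5: Proof of Thm.~\ref{thm:main}}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
It remains to show that the solutions of Prop.~\ref{prop:strict} are maximal. By \eqref{eq:loss} and Lemma~\ref{lem:weight}~(b), (c), they satisfy
\begin{equation}\label{eq:lower}
X_n\int_0^{T_n}w\,(M_{X_n}-M^\circ)\dd t\geq-C\int_0^\infty t^{1/2}e^{-t}\dd t-C\,\frac{W_n(0)}{X_n}\geq-C' .
\end{equation}
Suppose that an admissible solution has dissipation measure $\mu+\nu$ with $\nu\geq0$. Apply Prop.~\ref{prop:opt} to this solution and subtract \eqref{eq:lower}. As $X_n\geq1$, we obtain
$$
\int_0^{T_n}w(t)\int_{(0,t)\times\R^2}e^{-|x|}\dd\nu\dd t\leq C\qquad\text{for all }n .
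$$
The inner integral is non-negative and non-decreasing in $t$. Since $T_n\to\infty$ and $\int_1^\infty w\dd t=\infty$, it vanishes for every $t$. Hence $\nu=0$.
\end{proof}

\appendix

\section{Uniqueness among Planar Self-Similar Solutions}

In the proof of Cor.~\ref{cor:never} we used the following fact for solutions which are merely bounded.

\begin{lemma}\label{lem:ss}
An admissible solution which depends only on $\xi=y/t$ equals $(\rho_\ts,\vm_\ts)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rel} the solution equals the data for large $|\xi|$. Put $z=\rho(\xi-v)$ and $\Sigma=z^2/\rho+p(\rho)$. The system \eqref{eq:euler} becomes
$$
z'=\rho,\qquad\Sigma'=2z,\qquad(zu)'=\rho u .
$$
Thus $z$ is strictly increasing and has one zero $\xi_0$. On each side of $\xi_0$ the function $u$ is constant, and $\rho\geq z^2/\Sigma$ is locally bounded away from zero.

On $(\xi_0,\infty)$ we use the locally bi-Lipschitz coordinate $\zeta=z^2$ and the unknown $\vartheta=1/\rho$. The equation for $\Sigma$ and the energy inequality turn into
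\begin{equation}\label{eq:scalar}
\partial_\zeta\big(\zeta\vartheta+\vartheta^{-\gamma}\big)=\vartheta,\qquad\partial_\zeta\big(\half\zeta\vartheta^2+P'(1/\vartheta)\big)\geq\half\vartheta^2 .
\end{equation}
These relations say that $\vartheta$ is a self-similar solution of the scalar conservation law with flux $-\vartheta^{-\gamma}$, and that it dissipates the entropy $\half\vartheta^2$. Let $\zeta_1>0$ be a Lebesgue point of $\vartheta$. If we extend $\vartheta|_{(\zeta_1,\infty)}$ to the left by the constant $\vartheta(\zeta_1)$, then \eqref{eq:scalar} holds on all of $\R$.

For a uniformly convex or concave flux, a bounded weak solution which dissipates one uniformly convex entropy is a Kruzhkov solution, see \name{Panov}~\cite{Pan} and \name{De~Lellis}-\name{Otto}-\name{Westdickenberg}~\cite{DOW}. So the extension is a constant, a single admissible shock or a single rarefaction. Let $\zeta_1\to0$. It follows that on $(\xi_0,\infty)$ the solution consists of at most one classical 2-wave. As $\xi\downarrow\xi_0$, we have $v\to\xi_0$ and $p(\rho)\to\Sigma(\xi_0)$.

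In the same way there is at most one classical 1-wave on $(-\infty,\xi_0)$, with the same limits. The common limit state lies on both wave curves. These curves intersect only once, which proves the lemma.
\end{proof}

\end{document}
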